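# Chern–Simons and Wess–Zumino invariants of Quaternionic bundles in all dimensions, with arbitrary fixed sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Nittis and Gomi identified the Wess–Zumino term and the Chern–Simons invariant of a Quaternionic bundle with the Fu–Kane–Mele index. Their theorems apply in dimensions 2 and 3, to manifolds with finitely many fixed points and no nontrivial Real line bundles. We remove both hypotheses and prove the identity in all dimensions, for every integral polynomial in the Chern classes. This answers their question about fixed sets of positive dimension: in dimension 3, a fixed surface enters the Fu–Kane–Mele product with its Euler characteristic as exponent. We also classify even-rank Quaternionic bundles on every closed connected oriented 4-manifold with a nontrivial orientation-preserving involution.

## 1. Introduction

### Conventions

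Let $G=\mathbb Z/2$. For a space $X$ with involution $\tau$, write $F$ for the fixed set and $\bar X=X/\tau$. A *Q-bundle* is a Hermitian vector bundle $E\to X$ with an antiunitary lift $\Theta$ of $\tau$ such that $\Theta^2=-1$. If instead $\Theta^2=1$, the bundle is *Real*. The *product* Q-bundle is $X\times\mathbb C^{2m}$ with $(x,v)\mapsto(\tau x,Jv)$, where $J$ is the standard quaternionic structure. A *Q-connection* is a $\Theta$-invariant unitary connection.

Coefficients are $\mathbb F_2$ unless shown. Borel cohomology is written $H_G^*$, and $H_G^*(\mathrm{pt})=\mathbb F_2[t]$. Since $H_G^*(X,F)=H^*(\bar X,F)$, the class $t$ acts on the cohomology and homology of $(\bar X,F)$. We write $\mathbb Z(i)$ for $\mathbb Z$ with $\tau$ acting by $(-1)^i$.

An *involutive manifold* is a closed smooth manifold with a smooth involution that is not the identity on any component. It has an equivariant smooth triangulation [Il] and a fundamental class $[\bar X]\in H_{\dim X}(\bar X,F)$.

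If $E$ has rank $2m$, the Real line bundle $\det E$ has a canonical section over $F$,
$$s_E=e_1\wedge\Theta e_1\wedge\dots\wedge e_m\wedge\Theta e_m,$$
where $(e_i)$ is any orthonormal quaternionic basis. The *FKMM invariant* $\kappa(E)\in H^2_G(X,F;\mathbb Z(1))$ is the relative twisted Euler class of $(\det E,s_E)$ [DG3]. In mod 2 formulas, $\kappa$ means its reduction.

### Previous results

On the time-reversal torus $T^3$, the Chern–Simons invariant computes the strong Fu–Kane–Mele index. This is due to Wang–Qi–Zhang [WQZ]; see also Freed–Moore [FM] and Bunk–Szabo [BS]. Gawędzki [Ga] proved the Wess–Zumino analogue on $T^2$.

The most general versions I know are those of De Nittis and Gomi [DG1, Theorems 1.2 and 1.3]. They assume that $X$ is oriented, that $F$ is finite and nonempty, and that $H^2_G(X;\mathbb Z(1))=0$. The last condition is automatic in their two-dimensional case. Then $\det E$ has a Real trivialization $u$, and with $\phi=\operatorname{sign}(u/s_E)$ they show that $\prod_{x\in F}\phi(x)$ equals

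- $e^{2\pi i\,\mathrm{WZ}}$, if $\dim X=2$ and $\tau$ preserves orientation;
- $e^{2\pi i\,\mathrm{CS}}$, if $\dim X=3$ and $\tau$ reverses orientation.

They ask whether these theorems extend to fixed sets of positive dimension.

The invariant $\kappa$ classifies Q-bundles in dimension at most 3 [DG4]. In dimension 4, [DG2] treats the injectivity of $(\kappa,c_2)$ under the restrictions above. It determines the image for the time-reversal $S^4$ and $T^4$, crediting the latter case to Furuta–Kametani–Matsue–Minami. Shiozaki [Sh] recently proved parity constraints on tori of dimension at most 4, including some with positive-dimensional fixed sets.

### New results

Let $P\in\mathbb Z[c_1,c_2,\dots]$ be homogeneous of cohomological degree $2k$, with $k\ge2$. The invariants $\mathrm{CS}_P,\mathrm{WZ}_P\in\mathbb R/\mathbb Z$ are defined in §2. For $P=c_2$ they extend those of [DG1].

In §3 we construct a natural class
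$$\kappa_P(E)\in H_G^{2k-2}(X,F).$$
It vanishes on product bundles and is unchanged by adding them. For even rank, $\kappa_{c_2}$ is the FKMM invariant mod 2. On an involutive manifold of dimension $d=2k-2+r$, with $r\in\{0,1,2\}$, define
$$I_P(E)=\langle t^r\kappa_P(E),[\bar X]\rangle\in\mathbb Z/2 .$$

**Theorem A.** Let $E$ be any Q-bundle over an involutive $d$-manifold $X$.

1. If $d=2k-1$, $X$ is oriented and $\tau_*[X]=(-1)^{k-1}[X]$, then every Q-connection satisfies
$$\mathrm{CS}_P(E,\nabla)=\tfrac12 I_P(E).$$
2. If $d=2k-2$, $X$ is oriented and $\tau_*[X]=(-1)^k[X]$, then any two Q-structures $\Theta,\Theta_0$ on $E$ satisfy
$$\mathrm{WZ}_P(\Theta,\Theta_0)=\tfrac12\big(I_P(E,\Theta)+I_P(E,\Theta_0)\big).$$
When $\Theta_0$ is a product structure, this says that the Wess–Zumino term of the sewing matrix is $\frac12I_P(E,\Theta)$.
3. If $d=2k$, then $\langle P(E),[X]\rangle= I_P(E)$ mod 2.

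The next theorem evaluates $I_P$. Call a Q-morphism $\sigma:X\times\mathbb C^{2l}\to E$ *generic* if it is injective over $F$, its kernels have dimension at most one, and it is transverse to the stratum of maps with one-dimensional kernel.

**Theorem B.** Let $X$ be an involutive manifold of dimension $2k-2+r$, with $r\in\{0,1,2\}$.

1. Let $k=2j$, and let $E$ have rank $2m\ge2j$. Generic Q-morphisms $X\times\mathbb C^{2(m-j+1)}\to E$ exist. For any of them, the non-injectivity locus $Z$ is a closed invariant $r$-manifold in $X\setminus F$, and
$$I_{c_{2j}}(E)=\langle t^r,[Z/\tau]\rangle .$$
For $r=0$ this is the parity of $|Z|/2$. For $r=1$ it is the parity of the number of circles in $Z$.
2. If $E$ has even rank and $P=c_1^{k-2}c_2$, then $I_P(E)=\langle t^r\kappa(E)^{k-1},[\bar X]\rangle$.
3. For any $P$, suppose that $\kappa_P(E)$ is the coboundary of a class $\sum_a\varphi_at^{2k-3-a}\in H_G^{2k-3}(F)$, where $\varphi_a\in H^a(F)$. Then
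$$I_P(E)=\sum_{C\in\pi_0F}\Big\langle\Big(\sum_a\varphi_a\Big)\,w(N_C)^{-1},[C]\Big\rangle ,$$
where $N_C$ is the normal bundle of $C$. The hypothesis holds for all $E$ and $P$ whenever $\dim H^*(F)=\dim H^*(X)$, for example on every time-reversal torus.

In dimension 3 we obtain an explicit formula with no condition on the fixed set or on the determinant.

**Theorem C.** Let $X$ be a closed oriented 3-manifold with an orientation-reversing smooth involution, and let $E$ be a Q-bundle of even rank. Take any Real section $u$ of $\det E$ that is transverse to zero and nowhere zero on $F$; such sections exist. Let $n(u)$ be the number of circles in $u^{-1}(0)$, and let $\phi=\operatorname{sign}(u/s_E)$. Then every Q-connection satisfies
$$e^{2\pi i\,\mathrm{CS}_{c_2}(E,\nabla)}=(-1)^{n(u)}\prod_{C\in\pi_0F}\phi(C)^{\chi(C)}.$$

Theorem 1.3 of [DG1] is the case where $u$ has no zeros and each $C$ is a point. For oriented manifolds of dimension 2 or 3, the only remaining positive-dimensional fixed components are circles. Proposition 6.2 shows that quantization fails in that case.

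**Theorem D.** Let $X$ be a closed connected oriented 4-manifold with an orientation-preserving smooth involution $\tau\ne\mathrm{id}$. For each $m\ge1$, the map $E\mapsto(\kappa(E),\langle c_2(E),[X]\rangle)$ is a bijection from isomorphism classes of rank $2m$ Q-bundles onto
$$\{(\lambda,q)\in H^2_G(X,F;\mathbb Z(1))\times\mathbb Z\;:\;q\equiv\langle t^2\lambda,[\bar X]\rangle \bmod 2\}.$$

### Method

Tensoring with the Hopf line over the antipodal sphere turns Q-bundles into Real bundles. This device is classical; compare [At, Du] and the Quaternionic characteristic classes of [dSL, LLM]. Counting zeros goes back to Kane and Mele [KM], and invariant dual curves appear in [TSG]. For a different symmetry class on $T^3$, Chern–Simons and Stiefel–Whitney invariants are related in [AY].

Our main observation is that the resulting real vector bundle descends when the spheres over the fixed set are collapsed. The three invariants in Theorem A then become its Stiefel–Whitney numbers, and a chain-level identity expresses all three through $\kappa_P$.

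## 2. Preliminaries

### Real Chern classes

Let $V$ be a Real bundle of rank $n$ over a free $G$-complex $B$. It has classes $\tilde c_i(V)\in H^{2i}(B/G;\mathbb Z(i))$ that pull back to the usual Chern classes and obey the Whitney formula and the splitting principle [Ka].

The quotient $V/G$ is an ordinary real vector bundle. For $n=1$, it has $w_1=t$ and twisted Euler class $\tilde c_1$, and $\tilde c_1$ is additive under tensor products. The splitting principle therefore gives
$$w(V/G)=\sum_i\tilde c_i(V)\,(1+t)^{n-i}\quad\bmod 2. \tag{2.1}$$

### The Chern–Simons invariant

Cheeger and Simons [CS] associate to a unitary connection a homomorphism $\hat P(E,\nabla)$ from smooth integral $(2k-1)$-cycles to $\mathbb R/\mathbb Z$. It is natural under pullback and satisfies
$$\hat P(E,\nabla)(\partial b)=\int_bP(\nabla)\quad\bmod\mathbb Z, \tag{2.2}$$
where $P(\nabla)$ is the Chern–Weil form. We define $\mathrm{CS}_P$ as its value on the fundamental cycle.

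For $P=c_2$ and a trivial bundle with connection matrix $A$,
$$\mathrm{CS}_{c_2}=\frac1{8\pi^2}\int_X\Big(\operatorname{tr}\big(A\wedge dA+\tfrac23A^3\big)-a\wedge da\Big),\qquad a=\operatorname{tr}A .$$
For a Q-connection, $\tau^*a+a$ is closed, so $\tau^*(a\wedge da)-a\wedge da$ is exact. If $\tau$ reverses orientation, it follows that $\int_Xa\wedge da=0$. Thus $\mathrm{CS}_{c_2}$ extends the invariant of [DG1].

### The Wess–Zumino term

Let $\Theta,\Theta_0$ be Q-structures on a Hermitian bundle $E$ over a closed oriented $(2k-2)$-manifold. Put $g=\Theta\Theta_0^{-1}$, a unitary automorphism of $E$. Form a bundle $E_g$ on $X\times(\mathbb R/2\mathbb Z)$ from $E\times[-1,1]$ by identifying $(v,1)$ with $(gv,-1)$.

Choose a $\Theta_0$-invariant connection $\nabla$ and a smooth function $\rho$ with $\rho(-s)=1-\rho(s)$ and $\rho=1$ near $s=1$. Give $E_g$ the connection
$$\nabla^g=\rho(s)\nabla+(1-\rho(s))\,g\nabla g^{-1},$$
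and define $\mathrm{WZ}_P(\Theta,\Theta_0)=\mathrm{CS}_P(E_g,\nabla^g)$. In the situation of Theorem A(2), the proof shows that this is independent of the choices.

Suppose that $\Theta_0$ is the product structure and $\nabla=d$. Then $g:X\to U(2m)$ is the sewing matrix, and this is its usual Wess–Zumino term. Indeed, if $X=\partial Y$ and $g$ extends over $Y$, then (2.2) and integration in $s$ give the integral over $Y$ of the transgression form of $P$. For $c_2$ this is $\pm\frac1{24\pi^2}\int_Y\operatorname{tr}(g^{-1}dg)^3$. In the notation of [DG1], $g=\xi^{-1}$. Signs do not matter, since the values will be $0$ or $\frac12$.

## 3. The classes $\kappa_P$

In this section $X$ is a finite $G$-CW complex. Let $S=\mathbb{CP}^1$ with the antipodal involution $\ell\mapsto J\ell$, and fix equatorial spheres $S^0\subset S^1\subset S^2=S$. The tautological line $L\to S$ is a Q-bundle. Hence
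$$V=\operatorname{Hom}(L,E)\longrightarrow X\times S,\qquad f\mapsto\Theta fJ^{-1},$$
is a Real bundle. Put $M_i=(X\times S^i)/G$. Then $V/G$ is a real vector bundle on $M_2$.

Let $W=W(X)$ be obtained from $M_2$ by collapsing $\{x\}\times\mathbb{RP}^2$ to a point, separately for each $x\in F$. There is an inclusion $\iota:F\to W$.

**Lemma 3.1.** The bundle $V/G$ is the pullback of a real vector bundle $\mathcal V(E)$ on $W$. This bundle is natural in $X$, additive in $E$, and trivial for product Q-bundles.

*Proof.* For $x\in F$, let $H_x$ be the real vector space of complex linear maps $a:\mathbb C^2\to E_x$ with $aJ=\Theta a$. Since $\mathbb C^2=\ell\oplus J\ell$, restriction is an isomorphism $H_x\to\operatorname{Hom}(\ell,E_x)$ for every $\ell$. Moreover, $\Theta(a|_\ell)J^{-1}=a|_{J\ell}$. So all fibres of $V/G$ over $\{x\}\times\mathbb{RP}^2$ are canonically identified with $H_x$. Define $\mathcal V(E)$ by making these identifications.

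It remains to check local triviality at $x\in F$. Every section $s$ of $E$ defines a Q-morphism $X\times\mathbb C^2\to E$, by $e_1\mapsto s$ and $Je_1\mapsto\Theta\circ s\circ\tau$. Thus a basis of $H_x$ extends to Q-morphisms on $X$. Their restrictions to $L$ descend to sections of $\mathcal V(E)$. By compactness of $S$, these sections form a frame near $\iota(x)$.

Naturality and additivity follow from the construction. A product bundle is pulled back from a point, and $W(\mathrm{pt})=\mathrm{pt}$. ∎

Write $P(w)\in H^{2k}(W)$ for the result of substituting $w_{2i}(\mathcal V(E))$ for $c_i$ in $P$.

Give $S$ the equivariant cell structure with cells $D^i$ and $\tau D^i$ for $i=0,1,2$. As mod 2 chains, $S^i=(1+\tau)D^i$, and $\partial D^i=S^{i-1}$ for $i>0$. For cellular chains $a$ in $X$ and $b$ in $S$, let $a\cdot b$ be the image of $a\times b$ in $C_*(W)$. Then
$$(\tau a)\cdot b=a\cdot\tau b .$$
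For a chain $f$ in $F$, we have $f\cdot D^0=\iota_*f$, and $f\cdot b=0$ whenever $\dim b>0$.

Writing $\bar a$ for the image of $a$ in $C_*(\bar X,F)$, we obtain well-defined chain maps
$$\Lambda_i:C_*(\bar X,F)\to C_{*+i}(W),\qquad \bar a\mapsto a\cdot S^i\qquad(i=0,1,2).$$
They commute with cellular equivariant maps. Since $W(X\times[0,1])=W(X)\times[0,1]$, equivariant cellular approximation shows that the induced maps on homology are natural for all equivariant maps. In particular, they do not depend on the cell structure of $X$.

**Definition.** $\kappa_P(E)=\Lambda_2^*P(w)\in H^{2k-2}(\bar X,F)$.

By Lemma 3.1, this class is natural, vanishes on product bundles, and is unchanged by adding them.

**Lemma 3.2.** For $\alpha\in H_*(\bar X,F)$,
$$\Lambda_2(t\cap\alpha)=\Lambda_1\alpha,\qquad \Lambda_1(t\cap\alpha)=\Lambda_0\alpha,\qquad\Lambda_0(t\cap\alpha)=\iota_*\partial\alpha .$$

*Proof.* Cap product with $t$ is the connecting map of the transfer sequence
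$$0\to C_*(\bar X,F)\xrightarrow{1+\tau}C_*(X,F)\to C_*(\bar X,F)\to0 .$$
Represent $\alpha$ by $\bar a$ and write $\partial a=(1+\tau)a'+f$, with $f$ a chain in $F$. Then $\bar a'$ represents $t\cap\alpha$, and $f$ represents $\partial\alpha$. The rules above give
$$\partial(a\cdot D^i)=a'\cdot S^i+a\cdot S^{i-1}\quad(i=1,2),\qquad \partial(a\cdot D^0)=a'\cdot S^0+\iota_*f .$$
These are the three identities. ∎

**Corollary 3.3.**

(a) The image of $t^3\kappa_P(E)$ in $H_G^*(X)$ is zero.

(b) On an involutive manifold of dimension $2k-2+r$, with $r\in\{0,1,2\}$,
$$I_P(E)=\langle P(w),[M_{2-r}]\rangle=\langle t^rP(w),[M_2]\rangle. \tag{3.1}$$

*Proof.* (a) Lemma 3.2 gives $\langle t^3\kappa_P,\alpha\rangle=\langle\iota^*P(w),\partial\alpha\rangle$ for all $\alpha$. Thus $t^3\kappa_P$ is the coboundary of $\iota^*P(w)$. It therefore vanishes in $H^*(\bar X)$, and hence in $H^*_G(X)$.

(b) All top cells of $X$ are free. Let $a$ be the sum of one top cell from each orbit. Then $\bar a$ represents $[\bar X]$, and $a\cdot S^i$ represents the image of $[M_i]$ in $W$. Lemma 3.2 gives $\Lambda_2(t^r\cap[\bar X])=\Lambda_{2-r}[\bar X]$, which is the first equality. The second holds because $M_{2-r}\subset M_2$ is Poincaré dual to $t^r$. ∎

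**Proposition 3.4.** If $E$ has rank $2m$, then $\kappa_{c_2}(E)=\kappa(E)$ mod 2.

*Proof.* First let $X=G\times\Sigma$, where $\Sigma$ is a 2-sphere. Then $W=\Sigma\times S$, and $\mathcal V(E)$ is the underlying real bundle of $E|_\Sigma\otimes L^*$. Hence, mod 2,
$$\langle\kappa_{c_2}(E),[\Sigma]\rangle=\langle c_2(E\otimes L^*),[\Sigma\times S]\rangle=(2m-1)\langle c_1(E),[\Sigma]\rangle=\langle\kappa(E),[\Sigma]\rangle .$$

In general, restriction to the 2-skeleton is injective on $H^2(\bar X,F)$, so we may assume $\dim X\le2$. Then $E|_F$ is a product Q-bundle, because $Sp(m)$ is connected and simply connected. The trivialization extends equivariantly over $A=F\cup X^{(1)}$, because $U(2m)$ is connected.

Thus $E$ is pulled back from $X/A$, which is a wedge of pairs of 2-spheres exchanged by $\tau$. On this wedge, degree 2 classes are detected by pullback to the spaces $G\times\Sigma$. Both classes are natural, so the first case finishes the proof. ∎

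## 4. Proof of Theorem A

### Part (3)

We have $M_0=X$, and $\mathcal V(E)$ pulls back there to the underlying real bundle of $E$. Its class $w_{2i}$ is $c_i(E)$ mod 2. Now apply (3.1) with $r=2$.

### Part (1)

Put $\varepsilon=(-1)^k$, so that $\tau_*[X]=-\varepsilon[X]$. By (3.1), it suffices to prove
$$\mathrm{CS}_P(E,\nabla)=\tfrac12\langle P(w),[M_1]\rangle. \tag{4.1}$$

*Step 1: independence of the connection.* Every Q-connection satisfies $\tau^*P(\nabla)=\varepsilon P(\nabla)$. Join two Q-connections by a linear path, viewed as a Q-connection over $[0,1]\times X$. The involution multiplies its Chern–Weil form by $\varepsilon$ and the orientation by $-\varepsilon$. The integral of that form is therefore zero. By (2.2), the two Chern–Simons invariants agree.

*Step 2: the universal bundle.* Finitely many sections spanning all fibres give a surjective Q-morphism $\sigma:X\times\mathbb C^{2N}\to E$. Then $\sigma^*(\sigma\sigma^*)^{-1/2}$ is an isometric Q-embedding of $E$ in the product bundle.

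So $E$ is the pullback of the tautological bundle $\mathbb E$ by a smooth equivariant map $f:X\to\mathrm{Gr}$, where $\mathrm{Gr}$ is a Grassmannian of $\mathbb C^{2N}$ with the involution induced by $J$. The standard connection on $\mathbb E$ is a Q-connection. By Step 1, we may use its pullback.

Let $B=S^1\times\mathrm{Gr}$, with the free diagonal involution and the Real bundle $\mathbb V=\operatorname{Hom}(L,\mathbb E)$. Represent $P(\tilde c(\mathbb V))\in H^{2k}(B/G;\mathbb Z(k))$ by an integral smooth singular cocycle $\nu$ on $B$ with $\tau^*\nu=\varepsilon\nu$.

Let $\omega$ be the Chern–Weil form of $P$ for $\mathbb E$, pulled back to $B$. Since $L|_{S^1}$ is trivial as a complex bundle, $\omega$ and $\nu$ have the same real cohomology class. Thus
$$\omega-\nu=\delta h$$
for a real cochain $h$. Replacing $h$ by $\frac12(h+\varepsilon\tau^*h)$, we may assume $\tau^*h=\varepsilon h$.

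*Step 3: evaluation.* The barycentric subdivision of an equivariant triangulation, with vertices ordered by dimension, gives an integral singular fundamental cycle $z$ of $X$ with $\tau z=-\varepsilon z$. Put $y=f_*z$. Let $\gamma$ be a half circle in $S^1$ from a point $p$ to $\tau p$. Then
$$\partial(\gamma\times y)=(\tau p)\times y-p\times y=-\varepsilon\,\tau(p\times y)-p\times y .$$
Hence $\delta h(\gamma\times y)=-2h(p\times y)$. Also $\omega(\gamma\times y)=0$, since $\omega$ is pulled back from $\mathrm{Gr}$. Therefore
$$\nu(\gamma\times y)=2h(p\times y).$$

The Grassmannian has no odd integral homology, so $y=\partial b$ for an integral chain $b$. By (2.2),
$$\mathrm{CS}_P=\omega(p\times b)=\nu(p\times b)+h(p\times y)=\tfrac12\,\nu(\gamma\times y)\quad\bmod\mathbb Z .$$

Finally, $\gamma\times z$ projects to a mod 2 fundamental cycle of $M_1$. On $B/G$ we have $t^2=0$, since $t$ comes from the circle $S^1/G$. Formula (2.1) then gives $w_{2i}(\mathbb V/G)=\tilde c_i(\mathbb V)$ mod 2. Hence $\nu(\gamma\times y)$ reduces to $\langle P(w),[M_1]\rangle$, which proves (4.1).

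### Part (2)

Give $X'=X\times(\mathbb R/2\mathbb Z)$ the involution $(x,s)\mapsto(\tau x,-s)$. It satisfies the hypotheses of part (1).

Since $g\Theta g=\Theta\Theta_0^{-1}\Theta^2\Theta_0^{-1}=\Theta$, the map $(v,s)\mapsto(\Theta v,-s)$ descends to a Q-structure on $E_g$. At $s=0$ it restricts to $\Theta$. At $s=1$ it restricts to $g^{-1}\Theta=\Theta_0$. Conjugation by $\Theta$ exchanges $\nabla$ and $g\nabla g^{-1}$, so $\nabla^g$ is a Q-connection. Part (1) gives
$$\mathrm{WZ}_P(\Theta,\Theta_0)=\tfrac12\langle\kappa_P(E_g),\,t\cap[\bar X']\rangle .$$

The chain $X\times[0,1]$ lifts the fundamental cycle of $\bar X'$, and its boundary is $X\times0+X\times1$. The transfer sequence therefore gives
$$t\cap[\bar X']=[\bar X\times0]+[\bar X\times1].$$
Naturality of $\kappa_P$ completes the proof. ∎

## 5. Proof of Theorem B

### Part (1)

Put $l=m-j+1$, and note that $d\le4j$.

Non-injective quaternionic linear maps $\mathbb H^l\to\mathbb H^m$ have real codimension $4j>\dim F$. So a small perturbation makes any Q-morphism injective near $F$. Away from $F$, Q-morphisms are sections of a bundle over the manifold $(X\setminus F)/\tau$, and ordinary transversality applies. Maps $\mathbb C^{2l}\to\mathbb C^{2m}$ with kernel of dimension $q$ have real codimension $2q(2j-2+q)$. This equals $4j-2$ for $q=1$ and exceeds $d$ for $q\ge2$. Thus generic morphisms exist, and $Z$ is a closed $r$-manifold.

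Let $\sigma$ be generic. A small perturbation changes $Z$ only by an equivariant isotopy. We may therefore assume that $\sigma$ is everywhere injective on the first summand $\mathbb C^{2l-2}$: failure of this condition has codimension $4j+2$ away from $F$ and $4j+4$ on $F$.

Then $E$ is the sum of a product bundle and a Q-bundle $E'$ of rank $2j$, and $\sigma$ induces a Q-morphism $\sigma':X\times\mathbb C^2\to E'$. The kernels and cokernels of $\sigma$ and $\sigma'$ are canonically identified. Genericity says that, for $x\in Z$, the derivative
$$T_xX\longrightarrow\operatorname{Hom}(\ker\sigma'_x,\operatorname{coker}\sigma'_x) \tag{5.1}$$
is onto.

The formula $(x,\ell)\mapsto\sigma'_x|_\ell$ defines a section of the rank $4j$ real bundle $\operatorname{Hom}(L,E')/G$ over $M_2$. Its zero set is
$$\{(x,\ker\sigma'_x):x\in Z\}/G\;\cong\;Z/\tau .$$
The section is transverse to zero. Indeed, at a zero its derivative maps $T_\ell S=\operatorname{Hom}(\ell,\mathbb C^2/\ell)$ onto $\operatorname{Hom}(\ell,\operatorname{im}\sigma'_x)$, and (5.1) supplies the remaining directions.

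So $Z/\tau$ is Poincaré dual in $M_2$ to $w_{4j}(\mathcal V(E'))=w_{4j}(\mathcal V(E))$. Formula (3.1) gives $I_{c_{2j}}(E)=\langle t^r,[Z/\tau]\rangle$.

For $r=1$, a circle of $Z/\tau$ has one preimage component if $t$ is nonzero on it, and two otherwise. This gives the count of circles.

### Part (2)

The case $k=2$ is Proposition 3.4, so let $k>2$. On $M_2$, formula (2.1) gives
$$w_2(V/G)=\tilde c_1(\det E)+\tilde c_1\big((L^*)^{\otimes 2m}\big)+\binom{2m}2t^2\quad\bmod 2.$$
The last two terms do not depend on $E$. They cancel, because $V/G$ is trivial when $E$ is a product bundle. Thus $w_2(V/G)=\tilde c_1(\det E)$ mod 2.

Choose a transverse Real section of $(\det E)^{\oplus(k-2)}$ whose components all equal $s_E$ on $F$. Its zero set $Y$ is a closed manifold of dimension $r+2$ with free involution. The submanifold $(Y\times S)/G$ is dual to $w_2^{k-2}$ in $M_2$, and $Y/\tau$ is dual to $\kappa(E)^{k-2}$. By (3.1) and Proposition 3.4,
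$$I_P(E)=I_{c_2}(E|_Y)=\langle t^r\kappa(E),[Y/\tau]\rangle=\langle t^r\kappa(E)^{k-1},[\bar X]\rangle .$$

### Part (3)

Remove an open invariant tubular neighbourhood of $F$ and divide by $\tau$. The result is a compact manifold $X_0$ whose boundary is the disjoint union of the real projective bundles $\mathbb P(N_C)$. Excision identifies $H_G^*(X,F)$ with $H^*(X_0,\partial X_0)$. If $\kappa_P(E)=\delta\varphi$, then
$$I_P(E)=\langle\delta(t^r\varphi),[X_0]\rangle=\sum_C\langle t^r\varphi,[\mathbb P(N_C)]\rangle. \tag{5.2}$$

On $\mathbb P(N_C)$, the class $t$ is $w_1$ of the tautological line. If $N_C$ has rank $n$, integration over the fibre sends $t^{n-1+i}$ to the degree $i$ part of $w(N_C)^{-1}$. Since $t^r\varphi=\sum_a\varphi_at^{d-1-a}$, the stated formula follows.

If $\dim H^*(F)=\dim H^*(X)$, then $H_G^*(X)$ is a free $\mathbb F_2[t]$-module [Br, Chapter VII, §1]. By Corollary 3.3(a), the image of $\kappa_P(E)$ in this module is zero. The exact sequence of the pair then supplies $\varphi$. ∎

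## 6. Dimensions 2, 3 and 4

**Proposition 6.1.** Let $E$ be an even-rank Q-bundle on an involutive manifold of dimension $d\in\{2,3,4\}$. Let $u$ be a transverse Real section of $\det E$, nowhere zero on $F$, and put $\phi=\operatorname{sign}(u/s_E)$. Then
$$I_{c_2}(E)=\langle t^{d-2},[u^{-1}(0)/\tau]\rangle+\sum_{C:\ \phi(C)=-1}\langle w(N_C)^{-1},[C]\rangle .$$

*Proof.* Let $e(u)\in H^2_G(X,F)$ be the mod 2 Euler class of $\det E$ relative to $u|_F$. It is Poincaré dual to $u^{-1}(0)/\tau$. We have $\kappa(E)=e(u)+\delta\varphi$, where $\varphi\in H_G^1(F)$ is the difference class of the two nonvanishing sections $s_E$ and $u|_F$.

On a component with $\phi=1$, these sections are homotopic through nonvanishing Real sections, so $\varphi=0$ there.

On a component with $\phi=-1$, write $\det E=\mathbb Rs_E\oplus i\mathbb Rs_E$. The linear homotopy from $s_E$ to $-s_E$ crosses zero once, transversally within the first summand. So the difference class is the Euler class of the second summand. That summand is the sign representation, and hence $\varphi=t$ there.

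Now apply Proposition 3.4, and evaluate $t^{d-2}\delta\varphi$ as in (5.2). ∎

For $d=2$, this proposition and Theorem A(2) recover the Wess–Zumino formula of [DG1].

**Proof of Theorem C.** To obtain a section $u$, extend $s_E$, average it to make it Real, and perturb it away from $F$.

Since $\tau$ reverses orientation, each component $C$ of $F$ is a point or a surface. For a point, $\langle w(N_C)^{-1},[C]\rangle=1=\chi(C)$. For a surface, orientability of $X$ gives $w(N_C)=1+w_1(C)$, so
$$\langle w(N_C)^{-1},[C]\rangle=\langle w_1(C)^2,[C]\rangle=\chi(C)\quad\bmod2 .$$
As in §5, $\langle t,[u^{-1}(0)/\tau]\rangle=n(u)$ mod 2. The result follows from Proposition 6.1 and Theorem A(1). ∎

The orientation hypotheses cannot be dropped.

**Proposition 6.2.** Let $X$ be a connected oriented involutive manifold.

1. If $\dim X=3$ and $\tau$ preserves orientation, then $\mathrm{CS}_{c_2}$ takes every value in $\mathbb R/\mathbb Z$ on Q-connections of the rank 2 product bundle.
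2. If $\dim X=2$ and $\tau$ reverses orientation, then $\mathrm{WZ}_{c_2}$ takes every value on sewing matrices representing that bundle.

These hypotheses hold whenever $F$ has a circle component.

*Proof.* Choose a ball $U$ disjoint from $\tau U$.

(1) Take a real 1-form $\beta$ supported in $U$ with $\int\beta\wedge d\beta\ne0$. The invariant of $d+\lambda\beta\operatorname{diag}(i,-i)$ is a nonzero constant times $\lambda^2$, modulo $\mathbb Z$. Extending this connection equivariantly to $\tau U$ doubles the invariant. As $\lambda$ varies, all values occur.

(2) Take $g_1:X\to SU(2)$, equal to $1$ outside $U$, with any prescribed Wess–Zumino term $a$. For example, map onto a round sphere through $1$ that encloses the appropriate volume. Put $g=g_1\,(g_1\circ\tau)^{-1}$, so that $g\circ\tau=g^{-1}$.

Inversion and orientation reversal each change the sign of the Wess–Zumino term. Since the two factors have disjoint supports, $g$ has term $2a$. Since $\pi_2SU(2)=0$, the map $g$ is equivariantly homotopic to $1$, and so it represents the product bundle. ∎

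**Proof of Theorem D.** The congruence is necessary by Theorem A(3) and Proposition 3.4.

We use the theorem of [DG4]: on a finite $G$-CW complex $Y$ of dimension at most 3, $\kappa$ is a bijection from isomorphism classes of rank $2m$ Q-bundles to $H^2_G(Y,Y^\tau;\mathbb Z(1))$.

Triangulate $X$ equivariantly. Since $\dim F\le2$, all cells of dimension 3 and 4 are free. Restriction to $X^{(3)}$ is an isomorphism on $H^2_G(\,\cdot\,,F;\mathbb Z(1))$. Recall also that $c_2$ identifies $\pi_3U(2m)$ with $\mathbb Z$.

*Surjectivity.* Realize $\lambda$ by a Q-bundle on $X^{(3)}$. Since $\pi_2U(2m)=0$, it extends over one 4-cell in each orbit, and then over all of $X$ by symmetry. Changing the extension on one orbit by $a\in\pi_3U(2m)$ changes the second Chern number by $2a$, because $\tau$ preserves orientation and conjugation preserves $c_2$. Every integer of the required parity therefore occurs.

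*Injectivity.* Suppose $E$ and $E'$ have the same invariants, and choose a Q-isomorphism between them over $X^{(3)}$. Orient the 4-cells by $X$. The obstruction to extending over a 4-cell $e$ is an integer $o(e)\in\pi_3U(2m)$. These integers satisfy
$$o(\tau e)=o(e),\qquad\sum_eo(e)=\pm\langle c_2(E)-c_2(E'),[X]\rangle=0 .$$
Thus $o$ is a 4-cochain of $(\bar X,F)$ with total sum zero.

The manifold $(X\setminus F)/\tau$ is connected and oriented, so summation identifies $H^4(\bar X,F;\mathbb Z)$ with $\mathbb Z$. Hence $o$ is the coboundary of a 3-cochain. Modifying the isomorphism equivariantly on the 3-cells by the negative of this cochain removes every obstruction. ∎

## 7. Examples

**The exponent $\chi(C)$ is needed.** On $S^3$ with a reflection, take the product bundle and the constant section $u=-s_E$. The unweighted product of signs is $-1$, whereas $\mathrm{CS}_{c_2}=0$.

Fixed surfaces cannot simply be omitted either. On $\mathbb{RP}^3$ with a linear reflection, $F=\mathrm{pt}\sqcup\mathbb{RP}^2$. Collapsing $\mathbb{RP}^2$ gives an equivariant map to the time-reversal 3-sphere, which has two fixed points. Pull back the nontrivial rank 2 Q-bundle on that sphere. We can choose a nowhere vanishing $u$ with $\phi(\mathrm{pt})=1$ and $\phi(\mathbb{RP}^2)=-1$. Theorem C gives $\mathrm{CS}_{c_2}=\frac12$.

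**Nonzero values in every odd dimension $2k-1\ge3$.** Let $X=\mathbb{CP}^{k-1}\times S^1$, with conjugation on the first factor and the antipodal map on the second. Take $E=(\mathcal O(1)\otimes L)\oplus L$. Every Real line bundle on the antipodal circle is trivial, so $\det E\cong\mathcal O(1)$. Thus $\kappa(E)^{k-1}$ is dual to the quotient of one invariant circle. Theorems A(1) and B(2) give
$$\mathrm{CS}_{c_1^{k-2}c_2}(E)=\tfrac12 .$$
Here $F$ is empty, so the case $k=2$ shows that the factor $(-1)^{n(u)}$ in Theorem C is also needed.

**Nonzero values for every $c_{2j}$.** Let $E_0\to T^3$ be a rank 2 Q-bundle with nontrivial strong index. Let $X=T^3\times(S^4)^{j-1}$, with trivial involution on the spheres, so that $\dim F=4j-4$. Let $E$ be the sum of $E_0$ and the quaternionic Hopf bundles of the spheres.

The manifold $M_1$ for $X$ is the product of the one for $T^3$ with $(S^4)^{j-1}$. On it, $w_{4j}(\mathcal V(E))$ is the product of the $j$ nonzero top classes $w_4$ of the factors. Formula (4.1) gives $\mathrm{CS}_{c_{2j}}(E)=\frac12$.

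## References

- [AY] J. Ahn, B.-J. Yang, *Symmetry representation approach to topological invariants in $C_{2z}T$-symmetric systems*, Phys. Rev. B 99 (2019), 235125.
- [At] M. F. Atiyah, *K-theory and reality*, Quart. J. Math. 17 (1966).
- [Br] G. E. Bredon, *Introduction to Compact Transformation Groups*, Academic Press, 1972.
- [BS] S. Bunk, R. J. Szabo, *Topological insulators and the Kane–Mele invariant: obstruction and localisation theory*, arXiv:1712.02991.
- [CS] J. Cheeger, J. Simons, *Differential characters and geometric invariants*, Lecture Notes in Math. 1167, Springer, 1985.
- [DG1] G. De Nittis, K. Gomi, *Differential geometric invariants for time-reversal symmetric Bloch bundles, II*, Algebr. Geom. Topol. 23 (2023), 2925–2974. Theorem numbers refer to arXiv:1809.05155.
- [DG2] G. De Nittis, K. Gomi, *Classification of "Quaternionic" Bloch-bundles*, arXiv:1404.5804.
- [DG3] G. De Nittis, K. Gomi, *The cohomological nature of the Fu–Kane–Mele invariant*, arXiv:1603.09421.
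- [DG4] G. De Nittis, K. Gomi, *A new light on the FKMM invariant and its consequences*, arXiv:2211.07873.
- [dSL] P. F. dos Santos, P. Lima-Filho, *Quaternionic algebraic cycles and reality*, Trans. Amer. Math. Soc. 356 (2004).
- [Du] J. L. Dupont, *Symplectic bundles and KR-theory*, Math. Scand. 24 (1969).
- [FM] D. S. Freed, G. W. Moore, *Twisted equivariant matter*, Ann. Henri Poincaré 14 (2013).
- [Ga] K. Gawędzki, *2d Fu–Kane–Mele invariant as Wess–Zumino action of the sewing matrix*, arXiv:1606.05581.
- [Il] S. Illman, *Smooth equivariant triangulations of G-manifolds for G a finite group*, Math. Ann. 233 (1978).
- [Ka] B. Kahn, *Construction de classes de Chern équivariantes pour un fibré vectoriel Réel*, Comm. Algebra 15 (1987).
- [KM] C. L. Kane, E. J. Mele, *$Z_2$ topological order and the quantum spin Hall effect*, Phys. Rev. Lett. 95 (2005), 146802.
- [LLM] H. B. Lawson, P. Lima-Filho, M.-L. Michelsohn, *Algebraic cycles and the classical groups II: Quaternionic cycles*, arXiv:math/0507451.
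- [Sh] K. Shiozaki, *Symmetry-enforced topological parity: revisiting $2\mathbb Z$ classifications beyond cellwise symmetry actions*, arXiv:2609.37106.
- [TSG] G. C. Thiang, K. Sato, K. Gomi, *Fu–Kane–Mele monopoles in semimetals*, Nuclear Phys. B 923 (2017).
- [WQZ] Z. Wang, X.-L. Qi, S.-C. Zhang, *Equivalent topological invariants of topological insulators*, New J. Phys. 12 (2010), 065007.
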